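\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[bf,compact,small]{titlesec}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
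\newcommand{\N}{\mathbb{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the hopping range of flat Chern bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary 81V70. Secondary: 42C15, 46L87, 47B39.}
\footnotetext{\emph{Key words and phrases.} Flat band, Chern number, Kapit--Mueller model, Jensen's formula, area law, Hardy's uncertainty principle.}}

\begin{abstract}
We determine how fast the hopping amplitudes of a two-dimensional lattice
Hamiltonian, invariant under magnetic translations, can decay if it has an
exactly flat band with Chern number $n\ne0$. For every real flux, decay of
order $e^{-a|x|^2}$ forces $a\le\pi\rho/(2|n|)$, where $\rho$ is the number of
states per unit area outside the band. The Kapit--Mueller model gives equality.
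We also prove, with no assumption of translation invariance, that every flat
band of a finite-range Hamiltonian has Chern number zero. A further consequence
of the method is a sharp Hardy theorem for the short-time Fourier transform on
any lattice of density greater than one. The first proof parallels an idea used by
Faulhuber and Petersen and by Lemvig for Gabor frames: form a determinant of
translates, and compare its forced zeros with its growth.
\end{abstract}

\section{Main results}
\label{sec:results}

Let $\Gamma\subset\R^2$ be a lattice of covolume one, and let $d\in\N$. An
operator $B$ on $\ell^2(\Gamma;\C^d)$ has a kernel of $d\times d$ matrices
$B(x,x')$, which we measure in the Hilbert--Schmidt norm $\abs{\cdot}$. A
\emph{Hamiltonian} is a bounded self-adjoint operator $H$, and the matrices
$H(x,x')$ are its hopping amplitudes. A \emph{flat band} of $H$ is the spectral
projection $P$ of an isolated point of the spectrum. All projections in this
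paper are orthogonal.

A bounded operator $B$ is \emph{covariant with flux} $\theta\in\R$ if
\begin{equation}
  B(x,x')=e^{\pi i\theta\,x\wedge x'}\,b(x-x'),
  \qquad x\wedge x'=x_1x_2'-x_2x_1'.
  \label{eq:covariant}
\end{equation}
The columns of $B$ are then the magnetic translates of its \emph{symbol} $b$.
Ordinary periodic operators correspond to $\theta=0$. The trace per unit area
is $\tau(B)=\tr b(0)$. Let $X_1,X_2$ be the position operators and put
$\nabla_jB=[X_j,B]$. The Chern number of a covariant projection with rapidly
decaying symbol is the integer
\begin{equation}
  \Ch(P)=-2\pi i\,\tau\bigl(P[\nabla_1P,\nabla_2P]\bigr).
  \label{eq:chern}
\end{equation}

Flat bands with $\Ch(P)\ne0$ are the lattice counterparts of Landau levels,
and they are the starting point for lattice models of the fractional quantum
Hall effect. We ask how local a Hamiltonian with such a band can be.
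Exponentially decaying hopping is easy to arrange, by taking $H=1-P$. Our first
result gives the exact limit.

\begin{maintheorem}
  \label{thm:gaussian}
  Let $H$ be a covariant Hamiltonian with flux $\theta\in\R$. Suppose that its
  symbol satisfies, for some $K,a>0$,
  \begin{equation}
    \abs{h(x)}\le Ke^{-a\abs x^2},\qquad x\in\Gamma.
    \label{eq:gaussian}
  \end{equation}
  Then every flat band $P$ of $H$ satisfies
  \begin{equation}
    a\,\abs{\Ch(P)}\le\frac\pi2\bigl(d-\tau(P)\bigr).
    \label{eq:main}
  \end{equation}
\end{maintheorem}

In particular, hopping that decays faster than every Gaussian is incompatible
with a flat Chern band. Equality in \eqref{eq:main} occurs for every
$\theta\in(0,1)$ and every nonzero value of $\abs{\Ch(P)}$; see
Example~\ref{ex:KM}.

Our second result assumes no symmetry, so it covers disordered and
quasi-periodic systems. Let $\Gamma=\Z^2$. Call a projection $P$ \emph{local}
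if, for some $K,\mu>0$,
\begin{equation}
  \abs{P(x,x')}\le Ke^{-\mu\abs{x-x'}},\qquad x,x'\in\Z^2.
  \label{eq:local}
\end{equation}
Its Chern number is given by the Kubo formula
\begin{equation}
  \Ch(P)=-2\pi i\tr\Bigl(P\bigl[[\Lambda_1,P],[\Lambda_2,P]\bigr]\Bigr).
  \label{eq:kubo}
\end{equation}
Here $\Lambda_j$ is a \emph{switch function}: a real function of $x_j$ that
equals $0$ near $-\infty$ and $1$ near $+\infty$. For covariant $P$ this agrees
with \eqref{eq:chern}. A Hamiltonian has \emph{finite range} if $H(x,x')=0$
whenever $\abs{x-x'}$ exceeds a fixed constant.

\begin{maintheorem}
  \label{thm:disorder}
  Let $P$ be a local projection on $\ell^2(\Z^2;\C^d)$. Suppose that, for some
  $K>0$,
  \begin{equation}
    \rank(\one_AP\one_{A^c})\le K\ell
    \quad\text{for every }\ell\in\N\text{ and every }\ell\times\ell
    \text{ square }A\subset\Z^2.
    \label{eq:area}
  \end{equation}
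  Then $\Ch(P)=0$. In particular, every flat band of a Hamiltonian of finite
  range has Chern number zero.
\end{maintheorem}

The proof of Theorem~\ref{thm:gaussian} also yields an uncertainty principle.
For $\lambda\in\R^2$, write
$\pi(\lambda)g(t)=e^{2\pi i\lambda_2(t-\lambda_1/2)}g(t-\lambda_1)$.

\begin{maintheorem}
  \label{thm:hardy}
  Let $\Lambda\subset\R^2$ be a lattice of covolume less than one, and let
  $f,g\in L^2(\R)$. If there are $K>0$ and $c>\pi/2$ such that
  \[
    \abs{\ip{f,\pi(\lambda)g}}\le Ke^{-c\abs\lambda^2},\qquad\lambda\in\Lambda,
  \]
  then $\ip{f,\pi(\lambda)g}=0$ for all $\lambda\in\Lambda$.
\end{maintheorem}

Both thresholds are optimal. The conclusion fails for $c=\pi/2$ when
$f=g=e^{-\pi t^2}$, and it fails for $\Lambda=\Z^2$ when $f=g=\one_{[0,1]}$.

\subsection{Known results and related work}

Kapit and Mueller \cite{KM} constructed a flat Chern band with Gaussian
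hopping. Chen, Mazaheri, Seidel, and Tang \cite{CMST} proved that a
\emph{periodic} Hamiltonian of \emph{finite range} has no flat Chern band.
These two papers leave two questions: whether any decay faster than that of
\cite{KM} is possible, and whether the obstruction in \cite{CMST} survives
without periodicity. To our knowledge both have remained open.
Theorems~\ref{thm:gaussian} and~\ref{thm:disorder} answer them.

Sathe and Roy \cite{SR} removed periodicity under the additional assumption
that \emph{all} bands of $H$ are flat, which makes $P$ itself an operator of
finite range. Kapustin and Fidkowski \cite{KF} proved a related vanishing
theorem for many-body Hamiltonians built from commuting local projections.
Theorem~\ref{thm:disorder} places no condition on the rest of the spectrum, and
$P$ may have exponential tails.

Dubail and Read \cite{DR} showed that translation-invariant free-fermion tensor
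network states cannot describe gapped Chern insulators. The free-fermion state
determined by $P$ has a reduced density matrix on $A$ of rank
$2^{\rank(\one_AP\one_{A^c})}$. Thus \eqref{eq:area} is the area law for the
Schmidt rank, which is satisfied by every projected entangled pair state of
bounded bond dimension. For states that conserve particle number,
Theorem~\ref{thm:disorder} therefore removes translation invariance from this
obstruction as well.

Gr\"ochenig and Zimmermann \cite{GZ} proved Hardy's theorem for the short-time
Fourier transform, assuming the Gaussian bound on all of $\R^2$.
Theorem~\ref{thm:hardy} assumes it only on a lattice.

The proof of Theorem~\ref{thm:gaussian} resembles arguments of Faulhuber and Petersen \cite{FP} and of
Lemvig \cite{Lemvig}. They form the Wronskian of translates of an entire
function of Gaussian growth and show that a linear relation shared by the
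translates forces many zeros. In \cite{Lemvig} these zeros are compared with
the growth by Jensen's formula. We follow this use of Jensen's formula for the magnetic translates of
$h$. The Wronskian corresponds to their Gram determinant per unit area, in the sense
of Fuglede and Kadison \cite{FK}, and the density of zeros to the
Laplacian of its logarithm. The multiplicity lemma of \cite{Lemvig} does not
apply here, and the lower bound it supplies comes instead from the Chern
number. As in \cite{FP,Lemvig}, the argument ends differently for irrational
and rational parameters.

Several other ingredients are borrowed. Subharmonicity in a complexified phase
goes back to Herman \cite{Herman}. Lemma~\ref{lem:chern}(i) is the known bound
of the Chern number by the quantum metric \cite{DKL,Roy}. The smoothing in
Proposition~\ref{prop:label} is modelled on degree theory for maps of vanishing
mean oscillation \cite{BN}; the integrality of the Chern number under a Sobolev
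condition is due to Bellissard, van Elst, and Schulz-Baldes \cite{BES}. The
logarithmic divergence that proves Theorem~\ref{thm:disorder} is the one behind
the Alexandrov--Heinz strict convexity theorem for the planar Monge--Amp\`ere
inequality \cite{Heinz}.

We do not know whether \eqref{eq:main} has an analogue without covariance, and
we do not treat interacting systems.

\subsection{Outline}

Section~\ref{sec:reduction} bounds Chern numbers by commutator norms.
Section~\ref{sec:determinants} identifies these norms as second derivatives of
logarithms of determinants and estimates the growth of the determinants.
Section~\ref{sec:proofs} compares the two bounds and proves the theorems.

\section{Reduction to commutator estimates}
\label{sec:reduction}

For fixed $\theta$ and $d$, the covariant operators form a von Neumann algebra
on which $\tau$ is a faithful normal trace with $\tau(1)=d$. We write
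\[
  \norm B_2^2=\tau(B^*B)=\sum_{x\in\Gamma}\abs{b(x)}^2,
  \qquad
  D(B)=\sum_{x\in\Gamma}\abs x^2\abs{b(x)}^2.
\]
The operator norm satisfies $\norm B\le\sum_x\abs{b(x)}$, and the set of
covariant projections is complete in $\norm\cdot_2$. We call $B$ \emph{smooth}
if $b$ decays faster than every power. In that case
$D(B)=\norm{\nabla_1B}_2^2+\norm{\nabla_2B}_2^2$. We use the following standard
results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:label}
  The smooth operators form a $*$-algebra that is closed under holomorphic
  functional calculus. Every smooth projection satisfies $\Ch(P)\in\Z$ and
  $\tau(P)-\theta\Ch(P)\in\Z$; see \cite{Connes,DAZ,PS}.
\item\label{F:index}
  If $P$ is local, then $[\Lambda_1,P][\Lambda_2,P]$ is trace class. For any
  switch functions, \eqref{eq:kubo} equals, up to a universal sign, the
  Fredholm index of $PuP+1-P$, where $u$ is multiplication by the phase of
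  $x_1+ix_2$; see \cite{ASS,EGS}. Hence two local projections whose difference
  has finite rank have the same Chern number.
\item\label{F:inverse}
  If an invertible operator has an exponentially decaying kernel, so does its
  inverse. The constants depend only on the lattice, $d$, the original
  constants, and a bound for the norm of the inverse \cite{Jaffard}. By the
  Riesz formula, flat bands of Hamiltonians with exponentially decaying kernels
  have exponentially decaying kernels.
\end{enumerate}

Put $P^\perp=1-P$. For any bounded operator $B$, let
$\abs B_x=\norm{B\one_{\{x\}}}_\HS$ be the norm of its column at $x$, so that
$\norm B_\HS^2=\sum_x\abs B_x^2$.

\begin{lemma}[Chern bounds]
\label{lem:chern}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A smooth covariant projection satisfies $\abs{\Ch(P)}\le\pi D(P)$.
\item A local projection satisfies
  $\abs{\Ch(P)}\le4\pi\sum_x\abs{[\Lambda_1,P]}_x\,\abs{[\Lambda_2,P]}_x$.
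\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating $P^2=P$ shows that $\nabla_jP$ is off-diagonal with respect
to $P$. It is also skew-adjoint, so $\nabla_jP=A_j-A_j^*$ with
$A_j=P^\perp(\nabla_jP)P$. Therefore
\[
  \abs{\Ch(P)}=2\pi\abs{\tau(A_1^*A_2-A_2^*A_1)}
  \le2\pi\bigl(\norm{A_1}_2^2+\norm{A_2}_2^2\bigr)=\pi D(P).
\]
(ii) The operators $B_j=[\Lambda_j,P]$ are skew-adjoint and satisfy
$PB_j=B_jP^\perp$. Hence $P[B_1,B_2]=B_1P^\perp B_2-B_2P^\perp B_1$. In each of
the two terms, the diagonal block at $x$ has trace of modulus at most
$\abs{B_1}_x\abs{B_2}_x$. Summing over $x$ gives the claim.
\end{proof}

We will meet projections that are not smooth. The next result shows that
finiteness of $D(P)$ already restricts the trace.

\begin{proposition}[Traces of Sobolev projections]
\label{prop:label}
Let $P$ be a covariant projection with $D(P)<\infty$. Then there is $n\in\Z$
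such that $\tau(P)-n\theta\in\Z$ and $\abs n\le\pi D(P)$.
\end{proposition}

\begin{proof}
Let $p$ be the symbol of $P$. For $0<t\le1$, let $B_t$ be the smooth
self-adjoint operator with symbol $e^{-t\abs x^2}p(x)$. Expanding $P=P^*P$ and
$B_t^2=B_t^*B_t$ in terms of symbols gives
\[
  \norm{B_t-B_t^2}
  \le\sum_{x,x'}\abs{p(x)}\abs{p(x')}\,
     \abs[\big]{e^{-t\abs{x-x'}^2}-e^{-t(\abs x^2+\abs{x'}^2)}}.
\]
The two exponents differ by $2t\,x\cdot x'$, and both are at most
$-t\abs{x-x'}^2/2$. With $\beta(x)=\abs x\abs{p(x)}$, the mean value theorem
yields
\[
  \norm{B_t-B_t^2}\le\sum_{x,x'}2te^{-t\abs{x-x'}^2/2}\beta(x)\beta(x').
\]
By Schur's test, these quadratic forms are bounded on $\ell^2(\Gamma)$
uniformly in $t$. They tend to zero on finitely supported sequences as
$t\to0$. Since $\beta\in\ell^2(\Gamma)$, we obtain $\norm{B_t-B_t^2}\to0$.

For small $t$, the spectral projection $P_t$ of $B_t$ for $(1/2,\infty)$ is
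therefore smooth, and $\varepsilon_t=\norm{P_t-B_t}\to0$. As
$\tau(B_t)=\tau(P)$, we have $\tau(P_t)\to\tau(P)$. Differentiating
$[B_t,P_t]=0$ gives $[B_t,\nabla_jP_t]=[P_t,\nabla_jB_t]$. Because
$\nabla_jP_t$ is off-diagonal,
\[
  \norm{\nabla_jP_t}_2=\norm{[P_t,\nabla_jP_t]}_2
  \le\norm{\nabla_jB_t}_2+2\varepsilon_t\norm{\nabla_jP_t}_2.
\]
Since $D(B_t)\le D(P)$, Lemma~\ref{lem:chern}(i) gives
$\abs{\Ch(P_t)}\le\pi(1-2\varepsilon_t)^{-2}D(P)$. So $\Ch(P_t)$ equals a fixed
integer $n$ along a sequence $t\to0$, and $\abs n\le\pi D(P)$. By
\ref{F:label}, $\tau(P_t)-n\theta\in\Z$ along this sequence, and we pass to the
limit.
\end{proof}

\begin{example}[The Kapit--Mueller model]
\label{ex:KM}
Let $0<\theta<1$, $d=1$, and $h(x)=e^{-\pi\theta\abs x^2/2}$. For
$\Gamma=\Z^2$, this is the model of \cite{KM}, up to gauge, orientation, and an
additive constant. The commutation relations of time-frequency shifts give
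\begin{equation}
  \ip{\pi(\lambda')f,\pi(\lambda)g}
  =e^{\pi i\,\lambda\wedge\lambda'}\ip{f,\pi(\lambda-\lambda')g}.
  \label{eq:gram}
\end{equation}
Hence $H$ is the Gram matrix of the Gabor system with window
$2^{1/4}e^{-\pi t^2}$ and lattice $\sqrt\theta\,\Gamma$. This system is a frame
\cite{Lyubarskii,SW}, so $H$ has closed range. The projection onto the range is
the Gram matrix of the associated Parseval frame, whose window has squared norm
$\theta$. The projection $P$ onto $\ker H$ is thus a flat band with
$\tau(P)=1-\theta$. This is not an integer, so $\Ch(P)\ne0$ by \ref{F:label}.
Since $a=\pi\theta/2$, Theorem~\ref{thm:gaussian} gives $\abs{\Ch(P)}=1$, with
equality in \eqref{eq:main}. Direct sums of copies of $H$ give equality for
every larger value of $\abs{\Ch(P)}$.
\end{example}

\section{Determinants and their growth}
\label{sec:determinants}

\subsection{The determinant of the magnetic translates}

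Let $H$ be covariant and satisfy \eqref{eq:gaussian}. It need not be
self-adjoint. For $y\in\R^2$, let $H_y=e^{y\cdot X}He^{-y\cdot X}$ be the
covariant operator with symbol $e^{y\cdot x}h(x)$. Let $P_y$ and $Q_y$ be the
projections onto its kernel and onto the closure of its range, and set
$\rho=\tau(Q_0)$. Define
\begin{equation*}
  U(y,s)=\tau\log\bigl(1+e^{2s}H_y^*H_y\bigr),\qquad y\in\R^2,\quad s\ge0.
\end{equation*}
This is the logarithm, per unit area, of a regularized Gram determinant of the
magnetic translates of $e^{y\cdot x}h(x)$. Finally, let $G(y,s)$ be the
projection onto the graph of $e^sH_y$, a covariant operator on
$\ell^2(\Gamma;\C^{2d})$.

\begin{lemma}
\label{lem:U}
The function $U$ is smooth, convex in $y$, and convex in $s$. It satisfies
\begin{align}
  \Delta_yU(y,s)&=2D\bigl(G(y,s)\bigr),\label{eq:laplace}\\
  \lim_{s\to\infty}\frac{U(y,s)}{2s}&=\tau(Q_y)=d-\tau(P_y)=\rho,
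    \label{eq:rank}\\
  U(y,s)&\le2\rho s+\frac{\rho}{2a}\abs y^2+C,\label{eq:growth}\\
  \norm{G(y,s)-P_y\oplus Q_y}_2^2&=2\rho-\partial_sU(y,s),\label{eq:distance}
\end{align}
where $C$ is independent of $y$ and $s$. For fixed $y$, the quantity in
\eqref{eq:distance} tends to zero as $s\to\infty$.
\end{lemma}

\begin{proof}
Put $T=e^sH_y$, $M=(1+T^*T)^{-1}$, and $N=(1+TT^*)^{-1}=1-TMT^*$. Then
\[
  G=\begin{pmatrix}M&MT^*\\TM&1-N\end{pmatrix}=VV^*,\qquad 1-G=WW^*,
\]
with the isometries
\[
  V=\begin{pmatrix}1\\T\end{pmatrix}M^{1/2},\qquad
  W=\begin{pmatrix}-T^*\\1\end{pmatrix}N^{1/2}.
\]
All these operators are smooth by \ref{F:label}.

Fix $v\in\R^2$, and write $\nabla=[v\cdot X,\,\cdot\,]$ and $T'=\nabla T$. The
family $T(\zeta)=e^{\zeta v\cdot X}Te^{-\zeta v\cdot X}$ is entire in operator
norm, with derivative $T'$ at $\zeta=0$. The imaginary part of $\zeta$ acts by
a trace-preserving unitary conjugation, so
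$\tau\log(1+T(\zeta)^*T(\zeta))=U(y+v\operatorname{Re}\zeta,s)$. Applying
$\partial_{\bar\zeta}\partial_\zeta$ at $\zeta=0$ gives
\[
  \tfrac14\partial_v^2U
  =\tau(MT'^*T')-\tau(MT'^*TMT^*T')
  =\norm{N^{1/2}T'M^{1/2}}_2^2.
\]
On the other hand, applying $\nabla$ to $G\binom1T=\binom1T$ gives
$(\nabla G)\binom1T=(1-G)\binom0{T'}$. Hence
$W^*(\nabla G)V=N^{1/2}T'M^{1/2}$. As $\nabla G$ is skew-adjoint and
off-diagonal with respect to $G$, we obtain
$\partial_v^2U=2\norm{\nabla G}_2^2$. This proves \eqref{eq:laplace} and
convexity in $y$.

Let $m_y$ be the spectral distribution of $H_y^*H_y$ with respect to $\tau$.
Then
\[
  U(y,s)=\int\log(1+e^{2s}t)\,dm_y(t),\qquad
  m_y\bigl((0,\infty)\bigr)=d-\tau(P_y)=\tau(Q_y).
\]
It follows that $U$ is convex in $s$, and that both $U/(2s)$ and
$\frac12\partial_sU$ tend to $\tau(Q_y)$. As a pointwise limit of convex
functions, $y\mapsto\tau(Q_y)$ is convex on $\R^2$. It is also bounded, so it
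is constant. This proves \eqref{eq:rank}.

Completing the square gives
\[
  \norm{H_y}\le Ke^{\abs y^2/(4a)}\sum_{x\in\Gamma}e^{-a\abs{x-y/(2a)}^2}
  \le C'e^{\abs y^2/(4a)}.
\]
Since $U(y,s)\le\rho\log(1+e^{2s}\norm{H_y}^2)$, we get \eqref{eq:growth}.

Finally, $\partial_sU=2\tau(1-M)=2\tau(1-N)$. The projections $G$ and
$P_y\oplus Q_y$ both have trace $d$, while $MP_y=P_y$ and $(1-N)Q_y=1-N$.
Therefore
\[
  \norm{G-P_y\oplus Q_y}_2^2=2d-2\tau(P_y)-2\tau(1-N)=2\rho-\partial_sU.
  \qedhere
\]
\end{proof}

\subsection{The determinant without covariance}

Now let $P$ satisfy \eqref{eq:local}. There is no trace per unit area, so we
use finitely supported weights. For a finitely supported $f\colon\Z^2\to\R$,
let $\Pi_f$ be the projection onto $e^f\Ran P$, and put
\[
  \Psi(f)=\log\det\bigl(1+P(e^{2f}-1)P\bigr).
\]
The vectors in $\Ran P$ that vanish on the support of $f$ form a subspace of
finite codimension in both $\Ran P$ and $\Ran\Pi_f$. Hence $\Pi_f-P$ has finite
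rank.

\begin{lemma}
\label{lem:Psi}
For finitely supported real functions $f$ and $\varphi$,
\begin{equation}
  \frac d{dt}\Psi(f+t\varphi)\Big|_{t=0}=2\tr(\varphi\Pi_f),\qquad
  \frac{d^2}{dt^2}\Psi(f+t\varphi)\Big|_{t=0}=2\norm{[\varphi,\Pi_f]}_\HS^2.
  \label{eq:Psi-derivatives}
\end{equation}
For each finite set $A$ there is an integer $n_A$, independent of $f$, such
that
\begin{equation}
  0\le\tr(\one_A\Pi_f)-n_A\le\rank(\one_AP\one_{A^c}).
  \label{eq:Psi-growth}
\end{equation}
\end{lemma}

\begin{proof}
We have $\Pi_f=e^fP(Pe^{2f}P)^{-1}Pe^f$, with the inverse taken on $\Ran P$.
Jacobi's formula gives the first derivative. Differentiating
$\Pi_{f+t\varphi}^\perp e^{t\varphi}\Pi_f=0$ shows that the derivative of
$\Pi_{f+t\varphi}$ at $t=0$ is
$\Pi_f^\perp\varphi\Pi_f+\Pi_f\varphi\Pi_f^\perp$. This gives the second.

Let $n_A$ be the dimension of the space of vectors in $\Ran\Pi_f$ supported in
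$A$, and let $n_A'=\dim\one_A\Ran\Pi_f$. Neither depends on $f$. The positive
contraction $B=\one_A\Pi_f\one_A$ has rank $n_A'$, and its eigenvalue $1$ has
multiplicity $n_A$. Thus $n_A\le\tr B\le n_A'$ and
$n_A'-n_A=\rank(B-B^2)$. For $f=0$ we have
$B-B^2=(\one_AP\one_{A^c})(\one_AP\one_{A^c})^*$, which proves
\eqref{eq:Psi-growth}.
\end{proof}

We vary $f$ in two directions. One is the indicator of a square, and the other
increases along the lower side of that square. For $L\in\N$, put
\begin{gather*}
  A=\bigl([-4L,4L)\times[0,8L)\bigr)\cap\Z^2,\qquad \chi=\one_A,\\
  \varphi_0(x)=\max\{-L,\min\{x_1,L\}\}.
\end{gather*}
Choose a finitely supported, real, $1$-Lipschitz function $\varphi$ that equals
$\varphi_0$ for $\abs x_\infty\le4L$. For $\abs y\le\mu/2$ and $s\ge0$, write
\[
  \Pi=\Pi_{y\varphi+s\chi},\qquad \Pi^0=\Pi_{y\varphi}.
\]

\begin{lemma}
\label{lem:edge}
Suppose that $\Ch(P)\ne0$. There is $C_0>0$, depending only on $K,\mu,d$, with
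the following property. For every $S>0$ and all sufficiently large $L$,
\begin{equation}
  \norm{[\chi,\Pi]}_\HS^2
  \Bigl(\norm{[\varphi,\Pi]}_\HS^2-\norm{[\varphi,\Pi^0]}_\HS^2+C_0L(1+s)\Bigr)
  \ge\Bigl(\frac L{4\pi}\Bigr)^2
  \label{eq:edge}
\end{equation}
whenever $\abs y\le\mu/2$ and $0\le s\le S$.
\end{lemma}

\begin{proof}
The positive constants $C,\kappa$ below depend only on $K,\mu,d$. The constants
$C_S,\kappa_S$ may also depend on $S$. None depends on $L$, $y$, or $s$.

\emph{Step 1: locality.}
Let $f=y\varphi+s\chi$. The idempotent $F=e^fPe^{-f}$ has the same range as
$\Pi$, and $\abs{F(x,x')}\le Ke^se^{-\mu\abs{x-x'}/2}$. From $\Pi F=F$ and
$\Pi F^*=\Pi$ we get the Kerzman--Stein identity \cite{KS}
\[
  \Pi J=F,\qquad J=1+F-F^*.
\]
Since $F-F^*$ is skew-adjoint, $\norm{J^{-1}}\le1$. By \ref{F:inverse},
\begin{equation}
  \abs{\Pi(x,x')}\le C_Se^{-\kappa_S\abs{x-x'}},\qquad
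  \abs{\Pi^0(x,x')}\le Ce^{-2\kappa\abs{x-x'}}.
  \label{eq:Pi-local}
\end{equation}
In particular, $\Ch(\Pi)=\Ch(P)$ by \ref{F:index}. Moreover,
$[\varphi,\Pi]J=[\varphi,F]-\Pi[\varphi,J]$, so Schur's test gives
\begin{equation}
  \norm{[\varphi,\Pi]}\le3\norm{[\varphi,F]}\le Ce^s.
  \label{eq:Pi-commutator}
\end{equation}

\emph{Step 2: comparison away from the boundary of $A$.}
Let $\delta(x)$ be the distance from $x$ to the set
$\{x'\in\Z^2:\chi(x')\ne\chi(x)\}$. We have
\[
  \Pi-\Pi^0=\Pi(\Pi^0)^\perp-\Pi^\perp\Pi^0,\qquad
  \Pi e^{-s\chi}(\Pi^0)^\perp=0,\qquad \Pi^\perp e^{s\chi}\Pi^0=0.
\]
It follows that $(\Pi-\Pi^0)\one_{\{x\}}=\Pi Y_1-\Pi^\perp Y_2$, where
\[
  Y_1=\bigl(1-e^{-s(\chi-\chi(x))}\bigr)(\Pi^0)^\perp\one_{\{x\}},\qquad
  Y_2=\bigl(1-e^{s(\chi-\chi(x))}\bigr)\Pi^0\one_{\{x\}}.
\]
The prefactors are bounded by $e^s$ and vanish at distance less than
$\delta(x)$ from $x$. By \eqref{eq:Pi-local},
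$\norm{(1+\abs{X-x})Y_j}_\HS\le Ce^{s-\kappa\delta(x)}$. For any operator $B$
we have $[\varphi,B]\one_{\{x\}}=(\varphi-\varphi(x))B\one_{\{x\}}$, and
similarly for $\chi$. Commuting $\varphi-\varphi(x)$ past $\Pi$ and $\Pi^\perp$
with the help of \eqref{eq:Pi-commutator}, and using \eqref{eq:Pi-local} for
$\Pi^0$, we obtain
\begin{equation}
  \abs{[\varphi,\Pi-\Pi^0]}_x+\abs{[\chi,\Pi]}_x\le Ce^{2s-\kappa\delta(x)},
  \qquad \abs{[\varphi,\Pi^0]}_x\le C.
  \label{eq:columns}
\end{equation}

For $j\ge1$, at most $Cj(L+j)$ sites satisfy $\delta(x)\le j$. Let
$\Sigma=\{x:\delta(x)\le w\}$, where $w=C_1(1+s)$. Then
\[
  \sum_{x\notin\Sigma}e^{2s-\kappa\delta(x)}\le CLe^{2s-\kappa w/2}.
\]
If $C_1$ is large enough in terms of $K,\mu,d$, then \eqref{eq:columns} gives
\begin{align}
  \sum_{x\notin\Sigma}\abs[\Big]{\abs{[\varphi,\Pi]}_x^2-\abs{[\varphi,\Pi^0]}_x^2}
    &\le L,\label{eq:off1}\\
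  \sum_{x\notin\Sigma}\abs{[\varphi,\Pi]}_x\,\abs{[\chi,\Pi]}_x
    &\le\frac L{8\pi}.\label{eq:off2}
\end{align}
For $L\ge C_1(1+S)$, the set $\Sigma$ has at most $CL(1+s)$ points. Hence
\eqref{eq:columns} and \eqref{eq:off1} imply, for a suitable $C_0$,
\begin{equation}
  \sum_{x\in\Sigma}\abs{[\varphi,\Pi]}_x^2
  \le\norm{[\varphi,\Pi]}_\HS^2-\norm{[\varphi,\Pi^0]}_\HS^2+C_0L(1+s).
  \label{eq:strip}
\end{equation}

\emph{Step 3: the Chern bound.}
Apply Lemma~\ref{lem:chern}(ii) to $\Pi$ with
$\Lambda_1=(\varphi_0+L)/(2L)$ and $\Lambda_2=\one_{\{x_2\ge0\}}$. Since
$\abs{\Ch(\Pi)}\ge1$,
\[
  \frac L{2\pi}\le\sum_x\abs{[\varphi_0,\Pi]}_x\,\abs{[\Lambda_2,\Pi]}_x.
\]
By \eqref{eq:Pi-local}, after adjusting $C_S$ and $\kappa_S$, the summand is at
most
\[
  C_S\exp\bigl(-\kappa_S(\abs{x_1}-L)_+-\kappa_S\abs{x_2}\bigr).
\]
So the sites with $\abs x_\infty>2L$ contribute $o(1)$ as $L\to\infty$. We have
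$\varphi_0=\varphi$ and $\Lambda_2=\chi$ on $\{\abs x_\infty<4L\}$. At each of
the $O(L^2)$ sites with $\abs x_\infty\le2L$, replacing $(\varphi_0,\Lambda_2)$
by $(\varphi,\chi)$ therefore changes the summand by at most
$C_Se^{-\kappa_SL}$. With \eqref{eq:off2}, this gives for large $L$
\[
  \frac L{4\pi}\le\sum_{x\in\Sigma}\abs{[\varphi,\Pi]}_x\,\abs{[\chi,\Pi]}_x.
\]
The Cauchy--Schwarz inequality and \eqref{eq:strip} now give \eqref{eq:edge}.
\end{proof}

\section{Proofs of Theorems 1, 2, and 3}
\label{sec:proofs}

We begin with the covariant case. The following estimate plays the role of the
zero-counting lemma in \cite{Lemvig}. For $R>0$, let $\nu_R$ be the probability
measure on the disk $\abs y<R$ with density $2(\pi R^2)^{-1}\log(R/\abs y)$.

\begin{lemma}
\label{lem:jensen}
In the setting of Lemma~\ref{lem:U}, for all $R>0$ and $s\ge0$,
\begin{equation}
  \int D\bigl(G(y,s)\bigr)\,d\nu_R(y)
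  \le\frac\rho a+\frac2{R^2}\bigl(2\rho s-U(0,s)+C\bigr).
  \label{eq:jensen}
\end{equation}
\end{lemma}

\begin{proof}
Jensen's formula for the smooth subharmonic function $U(\cdot,s)$ reads
\[
  \frac1{2\pi}\int_0^{2\pi}U\bigl((R\cos t,R\sin t),s\bigr)\,dt-U(0,s)
  =\frac1{2\pi}\int_{\abs y<R}\log\frac R{\abs y}\,\Delta_yU(y,s)\,dy.
\]
By \eqref{eq:laplace}, the right side equals $\frac12R^2\int D(G)\,d\nu_R$.
Estimating the left side by \eqref{eq:growth} gives \eqref{eq:jensen}.
\end{proof}

The next proposition needs neither self-adjointness nor a spectral gap.

\begin{proposition}
\label{prop:obstruction}
Let $H$ be covariant with flux $\theta$ and satisfy \eqref{eq:gaussian}. Let
$\rho$ be the trace of the projection onto the closure of its range. Then there
is $n\in\Z$ such that
\[
  \rho-n\theta\in\Z,\qquad a\abs n\le\frac\pi2\rho.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rank}, the function $\omega(s)=1+\abs{2\rho s-U(0,s)}$ is $o(s)$
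as $s\to\infty$. Put $R=(s\,\omega(s))^{1/4}$, so that $\omega(s)=o(R^2)$ and
$R^2=o(s)$. Lemma~\ref{lem:jensen} provides points $y_s$ with
$\abs{y_s}\le R$ such that $G_s=G(y_s,s)$ satisfies
\begin{equation}
  D(G_s)\le\frac\rho a+o(1).
  \label{eq:good-point}
\end{equation}
Convexity in $y$ and \eqref{eq:growth} give
\[
  U(y_s,s)\ge2U(0,s)-U(-y_s,s)\ge2\rho s-o(s),\qquad U(y_s,0)=o(s).
\]
Convexity in $s$ then gives
\[
  (\partial_sU)(y_s,s)\ge\frac{U(y_s,s)-U(y_s,0)}s\ge2\rho-o(1).
\]
By \eqref{eq:distance}, $\norm{G_s-P_{y_s}\oplus Q_{y_s}}_2\to0$.

By \eqref{eq:good-point}, the symbols of the $G_s$ are bounded in $\ell^2$ with
the weight $1+\abs x^2$. Along some sequence $s\to\infty$ they therefore
converge in unweighted $\ell^2$. Along this sequence, $P_{y_s}$ and $Q_{y_s}$
converge in $\norm\cdot_2$ to covariant projections $P_*$ and $Q_*$, and
$G_s\to P_*\oplus Q_*$. By \eqref{eq:rank}, \eqref{eq:good-point}, and Fatou's
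lemma,
\[
  \tau(1-P_*)=\tau(Q_*)=\rho,\qquad D(1-P_*)+D(Q_*)\le\frac\rho a.
\]
One of these two projections has $D\le\rho/(2a)$, and we apply
Proposition~\ref{prop:label} to it.
\end{proof}

\begin{remark}
If $d=1$ and $a\ge\pi/2$, the proposition excludes $0<\rho<1$. Thus every
nonzero scalar covariant operator with symbol $O(e^{-\pi\abs x^2/2})$ is
injective. For finitely supported symbols, this is the fact underlying
Linnell's theorem \cite{Linnell} on the linear independence of time-frequency
shifts along a planar lattice. Example~\ref{ex:KM} shows that no constant
smaller than $\pi/2$ works for all $\theta$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
After subtracting a constant from $H$, we may assume that $P=P_0$ is the
projection onto $\ker H$. Then $Q_0=1-P$ and $\rho=d-\tau(P)$.

Suppose first that $\theta$ is irrational. By \ref{F:label},
$\rho+\theta\Ch(P)\in\Z$. The integer $n$ in
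Proposition~\ref{prop:obstruction} must therefore be $-\Ch(P)$, which proves
\eqref{eq:main}.

Now let $\theta=p/q$ be rational. The trace no longer determines the Chern
number, so we show directly that
\begin{equation}
  \Ch(P_y)=\Ch(P),\qquad\Ch(Q_y)=-\Ch(P)
  \label{eq:constant}
\end{equation}
for all $y$ outside a countable set.

Covariant operators commute with ordinary translations by $2q\Gamma$. The Bloch
transform $\widehat B(k)$ is the finite matrix by which
$e^{-ik\cdot X}Be^{ik\cdot X}$ acts on $2q\Gamma$-periodic sequences. Under
this transform, $\nabla_j$ becomes $i\partial_{k_j}$, and $\tau$ becomes a
constant multiple of the integral of the matrix trace over a Brillouin zone.
The function $\widehat H$ is entire on $\C^2$, and the Bloch transform of $H_y$
is $\widehat H(k+iy)$.

Let $r$ be the maximal rank of $\widehat H$ on $\C^2$. We may assume $r\ge1$,
since otherwise $P=1$. Choose $r$ columns that are generically independent.
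Their $r\times r$ minors are entire Pl\"ucker coordinates for
$\Ran\widehat H$. After common factors are cancelled locally, these minors have
only isolated common zeros. Thus $\Ran\widehat H$ extends from the set where
the rank is $r$ to a holomorphic map into a Grassmannian, defined off a
discrete subset of $\C^2$. The same holds for $\ker\widehat H$, which is the
annihilator of the range of the transpose. Let $Z$ be the union of the two
discrete sets, and let $Z'\subset\R^2$ be the countable set of imaginary parts
of points of $Z$.

On each plane $\R^2+iy$ the rank of $\widehat H$ is $r$ almost everywhere,
because a nonzero entire function vanishes only on a null subset of such a
plane. For $y\notin Z'$, the Bloch transforms of $P_y$ and $Q_y$ thus agree
almost everywhere with the projections onto the extended subspaces. These
depend smoothly on $k+iy\in\C^2\setminus Z$. Hence $P_y$ and $Q_y$ are smooth,
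and their Chern numbers are continuous, and so constant, along every path in
$\R^2\setminus Z'$. This set is path-connected. It contains $0$, because the
spectral gap makes the rank of $\widehat H(k)$ constant for real $k$. This
proves \eqref{eq:constant}.

By Lemma~\ref{lem:U}, Fatou's lemma, and Lemma~\ref{lem:chern}(i), every
$y\notin Z'$ satisfies
\[
  \liminf_{s\to\infty}D\bigl(G(y,s)\bigr)\ge D(P_y)+D(Q_y)
  \ge\frac2\pi\abs{\Ch(P)}.
\]
If $\gamma>0$ is the distance from $0$ to the rest of the spectrum of $H$, then
$U(0,s)\ge2\rho s+2\rho\log\gamma$. Letting $s\to\infty$ in \eqref{eq:jensen}
and using Fatou's lemma once more, we obtain
\[
  \frac2\pi\abs{\Ch(P)}\le\frac\rho a+\frac{2(C-2\rho\log\gamma)}{R^2}.
\]
Now $R\to\infty$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disorder}]
We may use the same $K$ in \eqref{eq:local} and \eqref{eq:area}. Assume that
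$\Ch(P)\ne0$. Fix $S>0$, and take $L$ so large that Lemma~\ref{lem:edge}
applies. Define
\[
  \Phi(y,s)=\Psi(y\varphi+s\chi)-\Psi(y\varphi)-2n_As.
\]
The square $A$ has side $8L$. By Lemma~\ref{lem:Psi} and \eqref{eq:area},
\begin{equation}
  0\le\partial_s\Phi\le16KL,\qquad 0\le\Phi\le16KLs.
  \label{eq:Phi-growth}
\end{equation}
In view of \eqref{eq:Psi-derivatives}, the inequality \eqref{eq:edge} says that
\begin{equation}
  \partial_s^2\Phi\cdot\bigl(\partial_y^2\Phi+2C_0L(1+s)\bigr)
  \ge\frac{L^2}{4\pi^2}
  \label{eq:MA}
\end{equation}
for $\abs y\le\mu/2$ and $0\le s\le S$. The first factor is nonnegative, so
both are positive.

Fix a smooth probability density $\eta$ with compact support in
$(-\mu/2,\mu/2)$. Two integrations by parts and \eqref{eq:Phi-growth} give
\[
  \int\bigl(\partial_y^2\Phi+2C_0L(1+s)\bigr)\eta\,dy
  =\int\Phi\,\eta''\,dy+2C_0L(1+s)\le C_2L(1+s),
\]
where $C_2$ depends on neither $L$ nor $S$. Take square roots in \eqref{eq:MA},
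integrate against $\eta$, and apply the Cauchy--Schwarz inequality. This yields
\[
  \int\partial_s^2\Phi(y,s)\,\eta(y)\,dy\ge\frac{L}{4\pi^2C_2(1+s)}.
\]
Integrating over $0\le s\le S$ and using \eqref{eq:Phi-growth}, we find
\[
  16K\ge\frac{\log(1+S)}{4\pi^2C_2}.
\]
This is false for large $S$. Hence $\Ch(P)=0$.

It remains to consider a flat band $P$, at energy $E$, of a Hamiltonian $H$ of
finite range. It is local by \ref{F:inverse}. For an $\ell\times\ell$ square
$A$, put $H'=\one_AH\one_A+\one_{A^c}H\one_{A^c}$. Finite range gives
$\rank(H-H')\le K\ell$, with $K$ independent of $A$. For nonreal $z$, the
resolvent $(H'-z)^{-1}$ commutes with $\one_A$. The resolvent identity
therefore shows that $\one_A(H-z)^{-1}\one_{A^c}$ has rank at most $K\ell$.
Since
\[
  P=\lim_{\varepsilon\downarrow0}\,(-i\varepsilon)(H-E-i\varepsilon)^{-1}
\]
in norm, and rank is lower semicontinuous, $P$ satisfies \eqref{eq:area}.
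\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Write $\Lambda=\sqrt\theta\,\Gamma$, where $0<\theta<1$ and $\Gamma$ has
covolume one, and set
\[
  H(x,x')=\ip{\pi(\sqrt\theta x')f,\pi(\sqrt\theta x)g}.
\]
By \eqref{eq:gram}, $H$ is covariant with flux $\theta$ and $d=1$. It satisfies
\eqref{eq:gaussian} with $a=c\theta$.

We claim that $\rho\le\theta$. The coefficient operator
$C_gv=(\ip{v,\pi(\sqrt\theta x)g})_{x\in\Gamma}$, on its maximal domain, is a
closed operator from $L^2(\R)$ to $\ell^2(\Gamma)$. Its domain contains the
Schwartz functions, and its range contains every column of $H$. It intertwines
the shifts $\pi(\lambda)$, $\lambda\in\Lambda$, with the magnetic translations,
and so does the partial isometry in its polar decomposition. That partial
isometry is therefore $C_\psi$ for some $\psi\in L^2(\R)$, and
\[
  \rho\le\tau(C_\psi C_\psi^*)=\norm\psi_{L^2}^2.
\]
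For a unit vector $v$, integrate the inequality
$\norm{C_\psi\pi(z)v}^2\le1$ over $z$ in a fundamental domain of $\Lambda$.
Moyal's identity gives $\norm\psi_{L^2}^2\le\theta$, which proves the claim.

The integer $n$ in Proposition~\ref{prop:obstruction} now satisfies
$\abs n\le\pi\rho/(2c\theta)<1$. So $n=0$, and $\rho$ is an integer. As
$0\le\rho\le\theta<1$, we have $\rho=0$, that is, $H=0$.
\end{proof}

\section{Declaration on the use of AI}

This manuscript, including its proofs, was produced by an AI system. It has not
been checked by a human referee.

\begin{thebibliography}{99}
\small

\bibitem{ASS} J.~E. Avron, R.~Seiler, and B.~Simon,
Charge deficiency, charge transport and comparison of dimensions,
\emph{Comm. Math. Phys.} 159 (1994), 399--422.

\bibitem{BES} J.~Bellissard, A.~van Elst, and H.~Schulz-Baldes,
The noncommutative geometry of the quantum Hall effect,
\emph{J. Math. Phys.} 35 (1994), 5373--5451.

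\bibitem{BN} H.~Brezis and L.~Nirenberg,
Degree theory and BMO. I. Compact manifolds without boundaries,
\emph{Selecta Math. (N.S.)} 1 (1995), 197--263.

\bibitem{CMST} L.~Chen, T.~Mazaheri, A.~Seidel, and X.~Tang,
The impossibility of exactly flat non-trivial Chern bands in strictly local
periodic tight binding models, \emph{J. Phys. A} 47 (2014), 152001.

\bibitem{Connes} A.~Connes,
$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle,
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 290 (1980), A599--A604.

\bibitem{DKL} L.~D\k{a}browski, T.~Krajewski, and G.~Landi,
Some properties of non-linear $\sigma$-models in noncommutative geometry,
\emph{Internat. J. Modern Phys. B} 14 (2000), 2367--2382.

\bibitem{DAZ} I.~Dana, Y.~Avron, and J.~Zak,
Quantised Hall conductance in a perfect crystal,
\emph{J. Phys. C} 18 (1985), L679--L683.

\bibitem{DR} J.~Dubail and N.~Read,
Tensor network trial states for chiral topological phases in two dimensions and
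a no-go theorem in any dimension, \emph{Phys. Rev. B} 92 (2015), 205307.

\bibitem{EGS} A.~Elgart, G.~M. Graf, and J.~H. Schenker,
Equality of the bulk and edge Hall conductances in a mobility gap,
\emph{Comm. Math. Phys.} 259 (2005), 185--221.

\bibitem{FP} M.~Faulhuber and P.~Petersen,
The frame set of the first Hermite function, arXiv:2609.02610 (2026).

\bibitem{FK} B.~Fuglede and R.~V. Kadison,
Determinant theory in finite factors, \emph{Ann. of Math.} 55 (1952), 520--530.

\bibitem{GZ} K.~Gr\"ochenig and G.~Zimmermann,
Hardy's theorem and the short-time Fourier transform of Schwartz functions,
\emph{J. London Math. Soc.} 63 (2001), 205--214.

\bibitem{Heinz} E.~Heinz,
\"Uber die Differentialungleichung $0<\alpha\le rt-s^2\le\beta<\infty$,
\emph{Math. Z.} 72 (1959), 107--126.

\bibitem{Herman} M.~R. Herman,
Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples
montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le
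tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983), 453--502.

\bibitem{Jaffard} S.~Jaffard,
Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et
quelques applications,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 461--476.

\bibitem{KM} E.~Kapit and E.~Mueller,
Exact parent Hamiltonian for the quantum Hall states in a lattice,
\emph{Phys. Rev. Lett.} 105 (2010), 215303.

\bibitem{KF} A.~Kapustin and L.~Fidkowski,
Local commuting projector Hamiltonians and the quantum Hall effect,
\emph{Comm. Math. Phys.} 373 (2020), 763--769.

\bibitem{KS} N.~Kerzman and E.~M. Stein,
The Cauchy kernel, the Szeg\H{o} kernel, and the Riemann mapping function,
\emph{Math. Ann.} 236 (1978), 85--93.

\bibitem{Lemvig} J.~Lemvig,
On the Gabor frame set of polynomial--Gaussian windows,
arXiv:2611.05337 (2026).

\bibitem{Linnell} P.~A. Linnell,
Von Neumann algebras and linear independence of translates,
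\emph{Proc. Amer. Math. Soc.} 127 (1999), 3269--3277.

\bibitem{Lyubarskii} Yu.~I. Lyubarskii,
Frames in the Bargmann space of entire functions,
\emph{Adv. Soviet Math.} 11 (1992), 167--180.

\bibitem{PS} E.~Prodan and H.~Schulz-Baldes,
\emph{Bulk and Boundary Invariants for Complex Topological Insulators},
Springer, 2016.

\bibitem{Roy} R.~Roy,
Band geometry of fractional topological insulators,
\emph{Phys. Rev. B} 90 (2014), 165139.

\bibitem{SR} P.~Sathe and R.~Roy,
Topological triviality of flat Hamiltonians, \emph{Phys. Rev. B} 111 (2025).

\bibitem{SW} K.~Seip and R.~Wallst\'en,
Density theorems for sampling and interpolation in the Bargmann--Fock space II,
\emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\end{thebibliography}

\end{document}
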